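\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Skel}{Skel}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem*{maintheo}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
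\numberwithin{equation}{section}

\title{Stein Skeleta of Hypersurfaces in Affine Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruddat, Sibilla, Treumann and Zaslow attach a combinatorial skeleton to a coherent star triangulation of the Newton polytope of an affine hypersurface. For hypersurfaces in $(\C^*)^n$, Zhou realized it as the skeleton of a Liouville form. We show that it is the skeleton of an exhausting strictly plurisubharmonic function on the complex hypersurface itself. This holds for every nondegenerate hypersurface in $(\C^*)^n$, in $\C^n$, or in any affine toric variety that is smooth along the hypersurface. We also prove that the skeleton of a Morse--Bott function on a Stein domain can be reproduced in every deformation equivalent Stein domain.
\end{abstract}

\maketitle

Let $\Phi$ be an exhausting strictly plurisubharmonic (psh) function on a complex manifold. It determines a Liouville form $\lambda_\Phi=-d^c\Phi=-d\Phi\circ J$ and a K\"ahler form $\omega_\Phi=d\lambda_\Phi$. The Liouville field, defined by $\iota_X\omega_\Phi=\lambda_\Phi$, is the gradient of $\Phi$ for the K\"ahler metric. The \emph{skeleton} $\Skel(\Phi)$ is the union of its trajectories that stay bounded in forward time.

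Ruddat, Sibilla, Treumann and Zaslow \cite{RSTZ} introduced their skeleton as a combinatorial substitute for $\Skel(\Phi)$, which is hard to compute, and proved that it is a deformation retract of the hypersurface. Zhou \cite{Zh} showed that when the ambient space is a torus, it is the skeleton of some Liouville form. That form is constructed on a non-complex deformation of a hypersurface near the tropical limit. We prove that the RSTZ-skeleton is $\Skel(\Phi)$ for a suitable $\Phi$, with no deformation of the hypersurface, no assumption on the size of the coefficients, and a general affine toric ambient space.

\subsection{Example: the Fermat curve}
The curve $\{x^a+y^b=1\}\subset\C^2$ is a branched cover of the line $\{w_1+w_2=1\}$. On the line, the function
\[ |w_1|^{1/2}+|w_2|^{1/2} \]
has minima at $(1,0)$ and $(0,1)$ and one further critical point, at $(\frac12,\frac12)$. Since the exponent is less than $1$, this point is a saddle, and its stable manifold is the segment between the minima. The preimage of the segment is the complete bipartite graph $K_{a,b}$, which is the RSTZ-skeleton. Our starting point is a smoothed sum of square roots of monomials of this kind.

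\subsection{Set-up and summary of results}
Fix dual lattices $M,N$ of rank $n\ge2$. Put $T=\R/2\pi\Z$ and write $M_G=M\otimes G$. Let $K\subset N_\R$ be a rational polyhedral cone of dimension $n$, and let
\[ Y=\Spec\C[K\cap N]. \]
Thus $K=N_\R$ gives $(\C^*)^n$ and an orthant gives $\C^n$. A face $F$ of $K$ corresponds to the orbit $O_F$ on which $z^m\ne0$ exactly for $m\in F$. We write $F^\perp\subset M_T$ for the stabilizer of its points.

Let $Q\subset K$ be an $n$-dimensional lattice polytope containing $0$. We assume throughout that
\begin{equation}\label{smooth}
Y\text{ is smooth along }O_F\text{ whenever }F\cap Q\neq\{0\}.
\end{equation}
A polynomial $f$ with Newton polytope $Q$ is \emph{nondegenerate} if, for every face $\Gamma$ of $Q$ including $Q$, the truncation $f_\Gamma$ and $df_\Gamma$ have no common zero in $M_{\C^*}$. Then $\hcal_f=\{f=0\}\subset Y$ meets only the orbits in \eqref{smooth}, and meets them transversely, so it is smooth.

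Let $\tcal$ be a coherent lattice triangulation of $Q$ that is a star based at $0$. Let $A$ be its set of nonzero vertices and $\pa\tcal$ its set of simplices not containing $0$. We also regard a simplex $\tau$ as a subset of $A$. Let $\tau^\circ$ be its relative interior and $F_\tau$ the smallest face of $K$ containing it. For $\Theta:A\to T$ put
\[ T_{\tau,\Theta}=\{\theta\in M_T:\la\alpha,\theta\ra=\Theta(\alpha)\text{ for all }\alpha\in\tau\}. \]
The \emph{RSTZ-skeleton} is the compact space
\[ \Lambda_{\tcal,\Theta,K}=\Big(\bigcup_{\tau\in\pa\tcal}\tau\times T_{\tau,\Theta}\Big)\Big/\sim, \]
where $(x,\theta)\sim(x,\theta')$ if $x\in\tau^\circ$ and $\theta-\theta'\in F_\tau^\perp$. It is defined in \cite{RSTZ} for $\Theta=0$, and the phases are introduced in \cite{Zh} for $K=N_\R$.

\begin{maintheo}
Let $f$ be any nondegenerate polynomial with Newton polytope $Q$. For every $\tcal$ and $\Theta$ as above, the complex hypersurface $\hcal_f\subset Y$ carries an exhausting strictly psh Morse--Bott function $\Phi$ such that $\Skel(\Phi)$ is homeomorphic to $\Lambda_{\tcal,\Theta,K}$.

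The critical manifolds of index $k$ are the components of $T_{\tau,\Theta}/F_\tau^\perp$ for $\dim\tau=k$. Their stable manifolds correspond to the components of $\tau^\circ\times T_{\tau,\Theta}/F_\tau^\perp$.
\end{maintheo}

\begin{remark}
We still assume that $\tcal$ is coherent, as do \cite{RSTZ} and \cite{Zh}. We do not know whether the Main Theorem holds without this assumption.
\end{remark}

\subsection{Sketch of proof}
There are two parts.
\begin{enumerate}
\item We first treat one polynomial near the tropical limit, using a potential like the one in the example. Small monomials must be cut off, as in \cite{Mi,Ab,Zh}. Along the expected skeleton each monomial is positive or negligible, so the cut-off can be made holomorphic to second order there. We then move the cut-off from the equation into the potential. The hypersurface remains complex, and the gradient is exactly tangent to the skeleton.
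\item We then pass to an arbitrary $f$. Cieliebak and Eliashberg \cite{CE} show that a Lyapunov function can be reproduced on a deformation equivalent Stein domain. Their theorem controls the Liouville field only up to homotopy, and a homotopy usually changes the skeleton. In Theorem \ref{transfer} we reproduce the Liouville form itself near the skeleton, one handle at a time.
\end{enumerate}

\subsection{Related works}
Nadler \cite{Na} computed a Lagrangian skeleton for the pair-of-pants. Gammage and Shende \cite{GS} treated hypersurfaces in $(\C^*)^n$ under a condition on the fan, which Zhou \cite{Zh} removed by adapting the potential to the tropical polytope. Ko\v zevnikov \cite{Ko} extended these results to open Batyrev--Borisov complete intersections. All of these works concern Liouville forms on subvarieties of a torus. Gammage \cite{Ga} studies Milnor fibers of invertible polynomials in $\C^n$ through their very affine parts. For hypersurfaces in a general affine toric variety, the closest result we know is the topological theorem of \cite{RSTZ}.

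Our description of the skeleton by a moment map follows the Legendre transform in \cite{Zh}. Section \ref{s:transfer} uses two results of \cite{CE}, which we state there. Lemma \ref{implant} is a variant of Eliashberg's surrounding construction, with the differential equation that \cite{CE2} attributes to Struwe. The last step of Lemma \ref{formal} is Sternberg's method \cite{St}.

\subsection{Outline}
Section \ref{s:trop} contains the tropical estimates, and Section \ref{s:pot} constructs the potential. Section \ref{s:main} states three theorems, which are proved in Sections \ref{s:grad} and \ref{s:transfer}. Section \ref{s:end} deduces the Main Theorem.

\section{Tropical Geometry}\label{s:trop}

\subsection{Extending the triangulation}
Coherence provides a function $h:A\to\R$ with the following property. As $u$ ranges over
\[ P=\{u\in M_\R:\la\alpha,u\ra\le h(\alpha)\text{ for all }\alpha\in A\}, \]
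the sets $\{\alpha:\la\alpha,u\ra=h(\alpha)\}$ are exactly $\emptyset$ and the simplices of $\pa\tcal$. Pick a point $u_\tau\in P$ for each such set $\tau$.

Choose a finite set $B\supset A$ of nonzero generators of the monoid $K\cap N$. For $m\in B\setminus A$ choose $h(m)>\max_\tau\la m,u_\tau\ra$, so that these numbers are linearly independent over $\Q$ modulo the $\Q$-span of $h(A)$. Let $P'\subset P$ be defined by $\la m,u\ra\le h(m)$ for all $m\in B$. A \emph{cell} is a set $\{m\in B:\la m,u\ra=h(m)\}$ with $u\in P'$.

\begin{lemma}
The cells contained in $A$ are $\emptyset$ and the simplices of $\pa\tcal$. Cells are linearly independent, subsets of cells are cells, and the cones over the cells form a fan with support $K$.
\end{lemma}
\begin{proof}
The first claim holds because $u_\tau\in P'\subset P$. A rational linear relation in a cell gives the same relation among the values of $h$. So it involves only elements of $A$, and is trivial. Thus $P'$ is simple, and the cones over the cells form its normal fan, whose support is $\cone(B)=K$.
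\end{proof}

Each $p\in K$ is therefore uniquely a sum $\sum p_m\,m$ with $p_m\ge0$ supported on a cell. The functions $p_m$ are piecewise linear, hence Lipschitz.

\subsection{Dominant monomials}
Extend $\Theta$ to $B$ by zero. For $\beta>0$ the monomials
\[ w_m=e^{-\beta h(m)-i\Theta(m)}z^m,\qquad m\in B, \]
embed $Y$ as a closed subvariety $Y_\beta\subset\C^B$. On $\C^B$ define
\[ W=\sum_{\alpha\in A}w_\alpha,\qquad y=\sum_{\alpha\in A}w_\alpha\,\alpha\in N_\C,\qquad |w|=\max_{m\in B}|w_m|,\qquad \nu=\max_{\alpha\in A}|w_\alpha|. \]
A vector $\xi\in M_\C$ generates the vector field $\xi\cdot w=(\la m,\xi\ra w_m)_m$, and $dW(\xi\cdot w)=\la y,\xi\ra$. Our model hypersurface is
\[ \hcal_\beta=Y_\beta\cap\{W=1\}. \]

In Sections \ref{s:trop}--\ref{s:grad}, positive constants $c,C$ are independent of $\beta$ and of the parameter $\eps$ introduced below. We write $o(1)$ for a quantity that tends to $0$ as $\beta\to\infty$ with $\eps$ fixed, uniformly for $w\in Y_\beta$ in a fixed bounded set.

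\begin{lemma}\label{dominant}
There is $\delta>0$ such that, for each $R$ and all large $\beta$:
\begin{enumerate}
\item if $w\in Y_\beta$ and $|w|\le R$, then $I(w)=\{m\in B:|w_m|>e^{-\delta\beta}\}$ is a cell;
\item if $w\in\hcal_\beta$, then $\{\alpha\in A:|w_\alpha|>e^{-\delta\beta}\nu\}$ is a cell, and $|y|\ge c\nu$;
\item the polynomial $W-1$ is nondegenerate.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $I\subset B$ is not a cell. Put $p=\sum_{m\in I}m$, and take $u\in P'$ whose cell supports $p$. Then $\sum p_mh(m)=\la p,u\ra<\sum_Ih(m)$. Call the difference $\delta_I$. On $Y_\beta$ we have
\begin{equation}\label{relation}
\prod_{m\in I}|w_m|=e^{-\beta\delta_I}\prod_m|w_m|^{p_m}.
\end{equation}
This gives (1) for $\delta\le\min_I\delta_I/(2|B|)$.

If $I\subset A$, then $p/|I|\in Q$. So $p$ is supported in $A$ and $\sum p_m\le|I|$. On $\hcal_\beta$ we have $\nu\ge1/|A|$, so the right side of \eqref{relation} is at most $Ce^{-\beta\delta_I}\nu^{|I|}$. This gives the first part of (2). The second follows because cells are linearly independent.

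If $I$ lies in a face $\Gamma$ of $Q$, then $p$ is supported in $\Gamma$, and $\sum p_m=|I|$ when $0\notin\Gamma$. So the same argument applies to the zeros of $(W-1)_\Gamma$, which proves (3).
\end{proof}

\section{Moment Map and K\"ahler Potential}\label{s:pot}

\subsection{A toric potential}
For $0<\eps\le1$ put
\[ g(r)=(\eps^2+r^2)^{1/4},\qquad \varphi(w)=\sum_{m\in B}g(|w_m|),\qquad \rho(w)=\sum_{m\in B}|w_m|^2. \]
Let $\gamma(r)=rg'(r)$ and $\kappa(r)=r\gamma'(r)$. Explicitly,
\begin{equation}\label{gamma}
\gamma(r)=\frac{r^2}{2(\eps^2+r^2)^{3/4}},\qquad \frac{\kappa(r)}{\gamma(r)}=2-\frac32\,\frac{r^2}{\eps^2+r^2}\in(\tfrac12,2].
\end{equation}
So $\gamma$ is increasing, $\gamma(r)\le r^{1/2}/2$, and $\gamma(r)\ge r^{1/2}/4$ for $r\ge\eps$. Write $\gamma_m,\kappa_m$ for the values at $|w_m|$. The moment map is
\[ \mu(w)=\sum_{m\in B}\gamma_m\,m\in K. \]
We have $d\varphi(\xi\cdot w)=\re\la\mu,\xi\ra$, and $\lambda_\varphi=\la\mu,d\theta\ra$ on each orbit.

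\begin{lemma}\label{entropy}
Let $w\in Y_\beta$ and let $I$ be a cell. There is $\xi\in M_\R$ such that $\la m,\xi\ra=\log|w_m|+b_m$ whenever $w_m\neq0$, where $0\le b_m\le C\beta$ and $b_m=0$ for $m\in I$. It satisfies
\begin{equation}\label{e:entropy}
\la\mu(w),\xi\ra\ge\gamma(|w|)\log|w|-C.
\end{equation}
\end{lemma}
\begin{proof}
Choose $\xi_0$ with $\log|z^m|=\la m,\xi_0\ra$ for the nonzero monomials, and $u\in P'$ with cell $I$. Take $\xi=\xi_0-\beta u$. The inequality holds because $\gamma(r)\log r$ is bounded below.
\end{proof}

\begin{lemma}\label{moment}
\begin{enumerate}
\item $\mu$ induces a homeomorphism $Y_\beta/M_T\to K$, and diffeomorphisms $O_F/M_T\to F^\circ$.
\item $p_m(\mu(w))=\gamma_m+o(1)$ for all $m\in B$.
\item Let $w\in Y_\beta$ lie in a fixed bounded set, and let $\xi\in M_\R$ satisfy $d\mu(\xi\cdot w)=\mu(w)$. For large $\beta$, we have $\la m,\xi\ra>0$ whenever $|w_m|\ge\eps$.
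\end{enumerate}
\end{lemma}
\begin{proof}
(1) In logarithmic coordinates on $O_F/M_T$, the function $\varphi$ has differential $\mu\in F^\circ$ and positive definite Hessian $\sum\kappa_m\,m\otimes m$. Write a given $p\in F^\circ$ as $\sum_{B\cap F}c_mm$ with all $c_m>0$. Up to a constant, $\varphi-p$ equals $\sum_{B\cap F}(g(|w_m|)-c_m\log|w_m|)$, which is exhausting. So $p$ has exactly one preimage. To see that $\mu$ is proper, apply Lemma \ref{entropy} to the cell supporting $p=\mu(w)$. This gives
\begin{equation}\label{proper}
\gamma(|w|)\log|w|-C\le\sum p_m\log|w_m|\le\Big(\sum p_m\Big)\log|w|.
\end{equation}

(2) We have $\mu=\sum_{I(w)}\gamma_mm+o(1)$, and $I(w)$ is a cell.

(3) The equation $\sum\kappa_m\la m,\xi\ra m=\sum\gamma_mm$ says that $\xi$ minimizes
\[ \sum\kappa_m\big(\la m,\xi\ra-\gamma_m/\kappa_m\big)^2. \]
Some bounded vector makes the terms with $m\in I(w)$ vanish, so the minimum is $o(1)$. Hence $\la m,\xi\ra\ge\frac12-o(1)$ when $|w_m|\ge\eps$.
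\end{proof}

\subsection{Tropical localization of the potential}
Call a smooth map \emph{holomorphic to second order} at a point if its $2$-jet there is that of a holomorphic map. Pulling back by such a map commutes with $d^c$ and $dd^c$ at that point.

Take a smooth nondecreasing $G_0:\R\to\R$ with $G_0(x)=0$ for $x\le4/3$ and $G_0(x)=x$ for $x\ge5/3$. Choose a smooth $G_1:\C\to\C$ that vanishes on the unit disc, is the identity outside the disc of radius $2$, and satisfies
\[ G_1(x+it)=G_0(x)+itG_0'(x)-\tfrac12t^2G_0''(x) \]
near the interval $[1,2]$. It is holomorphic to second order at every point of $\R_{\ge0}$. Put
\[ G(x)=\eps\,G_1(x/\eps),\qquad \wt W=\sum_{\alpha\in A}G(w_\alpha). \]
For $\tau\in\pa\tcal$, let $\Delta_\tau\subset\C^B$ be the standard simplex in the coordinates indexed by $\tau$, and let $\Delta=\bigcup\Delta_\tau$.

\begin{proposition}\label{local}
There is a neighborhood $U$ of $\Delta$, and for all small $\eps$ a diffeomorphism $\Psi$ of $\C^B$ supported in a fixed compact set, such that:
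\begin{enumerate}
\item $\Psi$ preserves every $M_{\C^*}$-orbit and moves points by $O(\eps)$;
\item $W\circ\Psi=\wt W$ on $U$;
\item $\Psi$ is holomorphic to second order at $w\in U$ if each $w_\alpha$, $\alpha\in A$, is positive or has modulus less than $\eps$;
\item $\psi=\varphi\circ\Psi^{-1}$ is strictly psh on $\C^B$, and $|d(\psi-\varphi)(\xi\cdot w)|\le C\eps^{1/2}|\xi|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Identify $N_\C$ with $M_\C$ by a real inner product, extended bilinearly. On $\Delta$ the vector $y$ is real and nonzero. So the vector field $(y/\la y,y\ra)\cdot w$ is holomorphic near $\Delta$. Its complex flow $\Gamma(w,t)$ preserves orbits and satisfies
\[ W(\Gamma(w,t))=W(w)+t,\qquad \Gamma(w,t)_m=w_me^{ta_m(w,t)}, \]
with $a_m$ holomorphic. Fix a cut-off function $\chi$, compactly supported in the domain of the field and equal to $1$ on a neighborhood $U$ of $\Delta$. Put $\ecal=\chi\cdot(\wt W-W)$, which is $O(\eps)$, and
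\[ \Psi(w)=\Gamma(w,\ecal(w)). \]
Extend $\Psi$ by the identity. Properties (1)--(3) are immediate.

Put $s_m=(\eps^2+|w_m|^2)^{1/2}$ and $\|\zeta\|^2=\sum s_m^{-3/2}|\zeta_m|^2$. A direct computation gives $\omega_\varphi(\zeta,i\zeta)\ge\|\zeta\|^2/4$, and $|\zeta|\le C\|\zeta\|$ on bounded sets. Call a function \emph{small} if it and its first two derivatives are $O(\eps^{1/2})$, where tangent vectors to $\C^B$ are measured by $\|\cdot\|$.

The function $G-\mathrm{id}$ is supported in the disc of radius $2\eps$, and its $j$-th derivative is $O(\eps^{1-j})$. Where $|w_\alpha|\le C\eps$ we have $|\zeta_\alpha|\le C\eps^{3/4}\|\zeta\|$, so the first two derivatives of $\Gamma(w,t)_\alpha$ are $O(\eps^{3/4})$. Hence $\ecal(\Gamma(w,t))$ is a small function of $(w,t)$, the largest term being $\eps^{-1}\eps^{3/2}$. By contraction, the equation
\[ t+\ecal(\Gamma(w,t))=0 \]
has a unique solution $t(w)$ near $0$, and $t(w)$ is small by implicit differentiation. By the group law of the flow, $w\mapsto\Gamma(w,t(w))$ is inverse to $\Psi$.

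Thus $\psi=\sum g(|w_m|e^{x_m(w)})$ with each $x_m$ small. By homogeneity in $(w_m,\eps)$, a derivative of $g(|w_m|e^x)$ of order $j$ in $w_m$, and any order in $x$, is $O(s_m^{1/2-j})$ for $|x|\le1$. The chain rule shows that $\psi-\varphi$ is small. This proves (4), since $\|\xi\cdot w\|\le C|\xi|$ on bounded sets.
\end{proof}

\section{Main Results}\label{s:main}

We fix $\eps$ small, and then $\beta$ large. Put $W_+=\sum_{\alpha\in A}G(|w_\alpha|)$, and for $\tau\in\pa\tcal$ define
\[ S_\tau=\{w\in Y_\beta:\ \mu(w)\in\R_{>0}\,\tau^\circ,\ \ W_+(w)=1,\ \ w_\alpha>0\text{ for }\alpha\in\tau\}. \]
Let $S=\bigcup S_\tau$.

\begin{theorem}\label{compare}
The set $S$ is homeomorphic to $\Lambda_{\tcal,\Theta,K}$. The piece $S_\tau$ corresponds to $\tau^\circ\times T_{\tau,\Theta}/F_\tau^\perp$, and is a submanifold of $O_{F_\tau}$ of dimension $\dim F_\tau-1$.
\end{theorem}

\begin{theorem}\label{model}
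The exhausting strictly psh function $\psi|_{\hcal_\beta}$ is Morse--Bott, and its skeleton is $\Psi(S)$. Each component of $\Psi(S_\tau)$ is the stable manifold of one critical manifold. That critical manifold has index $\dim\tau$ and is a copy of a component of $T_{\tau,\Theta}/F_\tau^\perp$.
\end{theorem}

The third theorem has nothing to do with toric geometry. A \emph{Stein domain} is a compact complex manifold with a strictly psh function that has the boundary as its regular maximal level set. Weinstein homotopies are understood as in \cite[Chapter 11]{CE}. When we speak of them, psh functions are tacitly perturbed to be Morse or generalized Morse.

\begin{theorem}\label{transfer}
Let $(V_0,J_0,\psi)$ and $(V_1,J_1,\rho)$ be Stein domains that are Weinstein homotopic under some diffeomorphism, and let $\psi$ be Morse--Bott. Then there is a function $\Phi$ making $(V_1,J_1,\Phi)$ a Stein domain, and a diffeomorphism $\iota$ between neighborhoods of the skeleta, such that
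\[ \iota(\Skel\psi)=\Skel\Phi,\qquad \iota^*\lambda_\Phi=\lambda_\psi. \]
\end{theorem}

\section{Gradient Flow: Proof of Theorems \ref{compare} and \ref{model}}\label{s:grad}

\subsection{Proof of Theorem \ref{compare}}
By Lemma \ref{moment}(1) we may regard $W_+$ as a function on $K$. If $\mu\in\cone(A)$ and $W_+\le1$, then $|w_\alpha|\le1$ for $\alpha\in A$. The first inequality of \eqref{proper} then gives $|w|\le C$. So Lemma \ref{moment} applies on this set, and $W_+$ eventually exceeds $1$ along each ray of $\cone(A)$.

At $\mu=0$ we have $W_+=0$, by Lemma \ref{moment}(2). Where $W_+=1$, the derivative along the ray is $\sum G'(|w_\alpha|)|w_\alpha|\la\alpha,\xi\ra$. By Lemma \ref{moment}(3), every term is nonnegative and the term with the largest $|w_\alpha|$ is positive. Hence each ray crosses the compact set $\{W_+=1\}\cap\cone(A)$ exactly once, and transversely.

For $x\in|\pa\tcal|$, let $z_x$ be the nonnegative real point of $Y$ lying over the crossing on the ray through $x$. It depends continuously on $x$, and smoothly on each $\tau^\circ$. The map $(x,\theta)\mapsto e^{i\theta}z_x$ identifies exactly the pairs related by $\sim$. For $x\in\tau^\circ$, its value lies in $S_\tau$ exactly when $\theta\in T_{\tau,\Theta}$. So it induces a continuous bijection from the compact space $\Lambda_{\tcal,\Theta,K}$ onto $S$. \qed

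\medskip
By Lemma \ref{moment}(2), on $S_\tau$ we have $|w_m|<\eps$ for $m\notin\tau$. So $S_\tau$ lies within $O(\eps)$ of $\Delta_\tau$, hence in $U$, and $\wt W=W_+=1$ on it. Therefore
\[ S\subset\wt\hcal:=\Psi^{-1}(\hcal_\beta), \]
and $\Psi$ is holomorphic to second order at every point of $S$. Note that $\Psi$ identifies $\varphi|_{\wt\hcal}$ with $\psi|_{\hcal_\beta}$.

\subsection{Critical points}

\begin{proposition}\label{far}
There is $R$, independent of $\eps$ and of large $\beta$, such that for all $t\in[0,1]$ the function $(1-t)\psi+t\rho$ has no critical point on $\hcal_\beta$ with $|w|\ge R$.
\end{proposition}
\begin{proof}
We may assume that $|w|\ge1$ and $\psi=\varphi$ near $w$. In this proof, replace $\gamma(r)$ by $(1-t)\gamma(r)+2tr^2$, and $\mu$ accordingly. Lemma \ref{entropy} remains true, uniformly in $t$.

At a critical point $\re\la\mu,\xi\ra$ vanishes on the kernel of $y$, so $\mu=\ell y$ with $\ell\in\C$. Lemma \ref{dominant}(2) gives $|\ell|\le C\gamma(|w|)/\nu$. Apply Lemma \ref{entropy} to the cell $I$ of Lemma \ref{dominant}(2). Since $\sum_Aw_\alpha=1$,
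\[ \la y,\xi\ra=\log\nu+\sum_{\alpha\in A}w_\alpha\log\frac{|w_\alpha|}{\nu}+\sum_{\alpha\in A\setminus I}w_\alpha b_\alpha. \]
Each of the three terms is $O(\nu)$, because $\nu\ge1/|A|$, $x\log x$ is bounded on $[0,1]$, and $\beta e^{-\delta\beta}$ is bounded. So $|\la\mu,\xi\ra|\le C\gamma(|w|)$. Together with \eqref{e:entropy} and $\gamma(|w|)\ge1/4$, this bounds $|w|$.
\end{proof}

\begin{proposition}\label{near}
Every critical point $w$ of $\varphi|_{\wt\hcal}$ lies in some $S_\tau$, and has $w_\alpha\ge1/(2n)$ for $\alpha\in\tau$.
\end{proposition}
\begin{proof}
Consider critical points of $\psi|_{\hcal_\beta}$ along a sequence with $\eps\to0$ and $\beta\to\infty$. By Proposition \ref{far} a subsequence converges. The limit $w$ has $W(w)=1$, and its support $I$ is a cell, so $y(w)\ne0$. By Proposition \ref{local}(4), the critical point equation becomes
\[ \sum_{m\in I}\tfrac12|w_m|^{1/2}\,m=\ell\sum_{\alpha\in I\cap A}w_\alpha\,\alpha \]
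in the limit. Linear independence gives $I\subset A$ and $|w_\alpha|^{1/2}=2\ell w_\alpha$. So the $w_\alpha$, $\alpha\in I$, are all equal, and $w$ is the barycenter of $\Delta_I$.

Hence, for any fixed small $\eta>0$, we may assume that each critical point $w$ of $\varphi|_{\wt\hcal}$ is within $\eta$ of the barycenter of some $\Delta_\tau$. Near $w$, the equation of $\wt\hcal$ is $\wt W=1$.

Suppose that $\eps\le|w_m|\le\eta$ for some $m\notin\tau$. Pick $\alpha\in\tau$. Since $I(w)$ is a cell containing $m$ and $\alpha$, there is a bounded $\xi\in M_\C$ that annihilates the rest of $I(w)$ and satisfies
\[ \la m,\xi\ra=1,\qquad |\la\alpha,\xi\ra|\le C|w_m|,\qquad d\wt W(\xi\cdot w)=0. \]
Then $d\varphi(\xi\cdot w)\ge\frac14|w_m|^{1/2}-C|w_m|-o(1)$. This is positive if $\eta$ is small and $\beta$ is large, a contradiction.

So $|w_m|<\eps$ for $m\notin\tau$, and $\wt W=\sum_\tau w_\alpha$ near $w$. The critical point equation gives $\mu=\ell\sum_\tau w_\alpha\alpha$. Compare this with $\mu=\sum_{I(w)}\gamma_mm+o(1)$. The numbers $\ell w_\alpha$ are real and equal $\gamma_\alpha+o(1)$, so they are positive. Their sum is $\ell$. Thus $w_\alpha>0$ for $\alpha\in\tau$, and $w\in S_\tau$.
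\end{proof}

Let $w\in S_\tau$ and $F=F_\tau$. By \eqref{smooth} we have $T_wY=T_wO_F\oplus E_w$, where $F^\perp$ acts on $E_w$ with linearly independent weights. Near $w$, both $\varphi$ and $\wt W$ are $F^\perp$-invariant. So $E_w$ is tangent to $\wt\hcal$, is annihilated by $d\varphi$, and is orthogonal to $T_wO_F$.

\begin{proposition}\label{hessian}
The function $\varphi|_{\wt\hcal}$ is Morse--Bott. The critical manifold through a point $w\in S_\tau$ is the orbit of $w$ under the connected subtorus annihilating $\tau$. It has index $\dim\tau$ and is a nondegenerate local maximum of $\varphi|_{S_\tau}$.
\end{proposition}
\begin{proof}
The orbit consists of critical points, by invariance. An $F^\perp$-invariant quadratic form on $E_w$ is Hermitian. So the Hessian is positive definite on $E_w$, and it has no mixed terms with $T_wO_F$.

On $O_F$ use logarithmic coordinates $\xi+i\xi'$ centered at $w$. The tangent space to $\wt\hcal\cap O_F$ is $\Pi\oplus i\Pi$, where $\Pi=\{\xi:\sum_\tau w_\alpha\la\alpha,\xi\ra=0\}$. The Hessian is that of $\varphi-\ell\re\sum_\tau w_\alpha$. With $p_\alpha=\ell w_\alpha$, it equals
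\[ q(\xi)+\sum_{\alpha\in\tau}p_\alpha\la\alpha,\xi'\ra^2,\qquad q(\xi)=\sum_m\kappa_m\la m,\xi\ra^2-\sum_{\alpha\in\tau}p_\alpha\la\alpha,\xi\ra^2. \]
The second summand is nonnegative. Its kernel $\tau^\perp$ is the tangent space of the orbit. The form $q$ is positive definite on $\tau^\perp$. On a fixed complement of $\tau^\perp$ it equals
\[ \sum_{\alpha\in\tau}(\kappa_\alpha-\gamma_\alpha)\la\alpha,\xi\ra^2+o(1)|\xi|^2. \]
This is negative definite, since $\kappa_\alpha\le\frac34\gamma_\alpha$ by \eqref{gamma}. So $q|_\Pi$ is nondegenerate of index $\dim\tau$.

Finally, $T_wS_\tau$ is the sum of $i\tau^\perp$ and $\{\xi\in\Pi:\sum\kappa_m\la m,\xi\ra m\in\spann\tau\}$. The latter space is the $q$-orthogonal complement of $\tau^\perp$ in $\Pi$, so $q$ is negative definite on it.
\end{proof}

\subsection{Stable manifolds}

\begin{proposition}\label{tangent}
The gradient of $\psi|_{\hcal_\beta}$ is tangent to each $\Psi(S_\tau)$.
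\end{proposition}
\begin{proof}
Let $w\in S_\tau$ and $F=F_\tau$. Since $\Psi$ is holomorphic to second order at $w$, the map $d\Psi_w$ is complex linear and carries $\lambda_\varphi,\omega_\varphi$ to $\lambda_\psi,\omega_\psi$. So $d\Psi(E_w)$ is the orthogonal complement of $\hcal_\beta\cap O_F$ in $\hcal_\beta$, and $d\psi$ annihilates it. Hence the gradient at $\Psi(w)$ is the Liouville field of $\hcal_\beta\cap O_F$.

The form $\lambda_\varphi=\la\mu,d\theta\ra$ vanishes on $S_\tau$, so $\lambda_\psi$ vanishes on $\Psi(S_\tau)$. By Theorem \ref{compare}, $\Psi(S_\tau)$ has half the dimension of $\hcal_\beta\cap O_F$. It is therefore Lagrangian there, and the Liouville field is tangent to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
The compact set $\Psi(S)$ is a finite disjoint union of submanifolds tangent to the gradient. So each of them is invariant under the flow, and $\Psi(S)$ lies in the skeleton.

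Every critical manifold lies in some $\Psi(S_\tau)$. By Proposition \ref{hessian}, its stable manifold has dimension $\dim F_\tau-1=\dim S_\tau$ and contains a neighborhood of the critical manifold in $\Psi(S_\tau)$. Applying the flow, we see that the stable manifold is an open subset of $\Psi(S_\tau)$. The skeleton is the union of the stable manifolds, so it equals $\Psi(S)$. By connectedness, each component of $\Psi(S_\tau)$ is a single stable manifold.
\end{proof}

\section{Liouville Flow: Proof of Theorem \ref{transfer}}\label{s:transfer}

This section is independent of the previous ones.

\subsection{Two results of Cieliebak and Eliashberg}
Write $X_\lambda$ for the Liouville field of $\lambda$. If $f>0$ and $f+X_\lambda f>0$, then $f\lambda$ is a Liouville form with the same oriented trajectories. We call it a \emph{rescaling} of $\lambda$. Rescalings form a convex set. Composing a strictly psh function with a convex increasing function rescales its Liouville form.

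Let $(V,J,\Phi)$ be a Stein cobordism, with negative boundary $\pa_-V$ and positive boundary $\pa_+V$.

\medskip\noindent
\textbf{(CE1)} \cite[Theorem 15.1]{CE} \emph{Suppose a Weinstein homotopy, constant near $\pa_-V$, joins $(\lambda_\Phi,\Phi)$ to $(\lambda,u)$. After a target reparametrization of $u$, there is a diffeomorphism $h$ of $V$, equal to the identity near $\pa V$, such that $u$ is strictly psh for $h^*J$. The resulting Weinstein structure is homotopic to $(\lambda,u)$ with the function $u$ fixed, and constantly near $\pa_-V$.}

\medskip\noindent
\textbf{(CE2)} \cite[Proposition 10.1]{CE} \emph{Suppose $\Phi$ has no critical points. Let $\Sigma\subset\pa_+V$ be a closed isotropic submanifold, whose trajectories meet $\pa_-V$ in $\Sigma_0$. Let $\Sigma_t$ be an isotropic isotopy of $\Sigma_0$. Then there is a path of strictly psh functions $\Phi_t$ without critical points, starting at $\Phi$, whose trajectories through $\Sigma$ meet $\pa_-V$ in $\Sigma_t$. They equal $\Phi$ near $\pa_-V$, and are convex increasing functions of $\Phi$ near $\pa_+V$.}

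\medskip
In \cite{CE} the second result is phrased for functions with strictly pseudoconvex level sets. We have composed these with convex functions.

\subsection{Adapted functions}
In this subsection and the next two, $(V,J,\Phi)$ is a Stein domain, $b$ is a regular value, and $S_-$ is the skeleton of $\{\Phi\le b\}$. We assume that $\Skel\Phi=S_-\cup L$, where $L$ is a closed submanifold of $V\setminus S_-$ on which $\lambda_\Phi$ restricts to zero. Its components may have different dimensions. Let $E$ be the orthogonal complement of $TL\oplus JTL$. We assume also that $\Hess\Phi$ is positive definite on $JTL\oplus E$ at the critical points in $L$.

Put $S_b=\Skel\Phi\cap\{\Phi\le b\}$. Fix a tubular neighborhood of the compact part $L\cap\{\Phi\ge b\}$, with fibers tangent to $JTL\oplus E$. Let $r$ be the norm in the fibers.

\begin{definition}
A strictly psh function $\Phi'$ defined near $S_-\cup L$ is \emph{adapted} if:
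\begin{enumerate}
\item $\Phi'=\Phi$ near $S_b$;
\item along $L$, the differential $d\Phi'$ vanishes on $JTL\oplus E$, the metric of $\Phi'$ makes $E$ orthogonal to $TL\oplus JTL$, and this metric agrees on $E$ with that of $\Phi$;
\item $\Hess\Phi'$ is positive definite on $JTL\oplus E$ at the critical points in $L$.
\end{enumerate}
Its \emph{data} are the function $u=\Phi'|_L$ and the metric $g$ induced on $L$.
\end{definition}

Along $L$, the Liouville field of $\Phi'$ is the gradient $\nabla^gu$. Conversely, let $(u,g)$ agree with the data of $\Phi$ near $S_b$, and suppose $\Hess u<g$ at the critical points of $u$. Then the adapted functions with these data form a nonempty convex set. Indeed, extend $u$ with the required $1$-jet. Any Hermitian form on $TV|_L$ whose imaginary part vanishes on $TL$ is the Levi form of a quadratic form on the normal bundle, so we can correct the extension to satisfy (2). At a critical point, the Hessian on $JTL$ is then $g-\Hess u$. There are no mixed terms with $E$, and the non-Hermitian part on $E$ can be chosen freely.

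\begin{lemma}\label{implant}
Let $\Phi_t$, $t\in[0,1]$, be a path of adapted functions starting at $\Phi$. Then there is a path of strictly psh functions on $V$, starting at $\Phi$, whose germs along $S_-\cup L$ are first constant and then run through the $\Phi_t$. Each has skeleton $S_-\cup L$, equals $\Phi$ on $\{\Phi\le b\}$, and is a convex increasing function of $\Phi$ near $\pa V$.
\end{lemma}
\begin{proof}
\emph{Step 1: a criterion for pseudoconvexity.} Let $k$ be a nondecreasing function, constant near $0$ and zero on $[\delta,\infty)$, with $\delta$ small. We claim that there is $c_1>0$ such that the regular level sets of $\Phi+k(r)$ are strictly pseudoconvex whenever
\begin{equation}\label{shape}
k''\ge-c_1\big(1+k'^3/r\big).
\end{equation}

Use local coordinates $(x,y)$ with $L=\{y=0\}$ and $r=|y|$. For a vector $\zeta$, let $\zeta^\perp$ be the part of its $y$-component orthogonal to $y$. Let $\zeta$ be complex tangent to a level set. After multiplying it by a phase, we may assume $dr(J\zeta)=0$. Put $a=dr(\zeta)$ and $\ell^2=|\zeta^\perp|^2+|(J\zeta)^\perp|^2$. The Levi form of $\Phi+k(r)$ on $\zeta$ is at least
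\begin{equation}\label{levi}
c|\zeta|^2+k'\big(\ell^2/r-C|\zeta|^2\big)+k''a^2.
\end{equation}
Since $L$ is totally real and $d\Phi$ vanishes on $JTL$, we have
\[ |\zeta|\le C(|a|+\ell),\qquad k'|a|=|d\Phi(\zeta)|\le C(\ell+r|\zeta|). \]
The second inequality gives $k'^3a^2/r\le Ck'(\ell^2/r+|\zeta|^2)$. Also, for any constant $C'$ and all small $r$,
\[ C'k'|\zeta|^2\le\tfrac c2|\zeta|^2+k'\ell^2/(2r). \]
This is clear if $k'\le c/(2C')$. Otherwise the two inequalities give $|\zeta|=O(\ell)$, and it follows again. Hence \eqref{levi} is at least $\frac c4|\zeta|^2+(c_1+c_1k'^3/r+k'')a^2$ for small $c_1$, proving the claim.

\emph{Step 2: choice of $k$.} We describe $k'$ as $r$ decreases from $\delta$. It first rises slowly from $0$ to a small positive value. It then follows a solution $(c_1\log(r/r_0))^{-1/2}$ of $k''=-c_1k'^3/(2r)$. This solution blows up at some $r_0>0$ and has integral $O(\delta)$. Once $k'$ reaches a large value $\Gamma\ge1$, it stays constant until $r=r_0/2$. Finally it falls to $0$ before $r=r_0/4$. After smoothing the corners, \eqref{shape} holds. We take $\Gamma$ so large that $\Phi+k(r)<b$ for $r\le r_0/2$.

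\emph{Step 3: no new critical points.} For $0<r\le\delta$, the following covectors are nonzero:
\begin{enumerate}
\item[(i)] $d\Phi_t+a\,dr$, for $a\ge0$;
\item[(ii)] every convex combination of $d\Phi_t$ and $d\Phi+\Gamma\,dr$.
\end{enumerate}
Suppose (i) vanishes. Evaluating on the $x$-directions gives $d(\Phi_t|_L)=O(r)$, so the point is close to a critical point of $\Phi_t$. There $\pa_r\Phi_t>0$ by condition (3), a contradiction. Suppose (ii) vanishes. Since $\pa_r\Phi_t$ and $\pa_r\Phi$ are $O(r)$, the weight of the second covector is $O(r)$. The $x$-directions again place the point close to a critical point of $\Phi_t$. There both covectors are positive on $\pa_r$, a contradiction.

\emph{Step 4: gluing.} Choose $b<b_1<b_2$ so that $\Phi_t=\Phi$ near $\Skel\Phi\cap\{\Phi\le b_2\}$. Extend $\Phi_t$ by $\Phi$ to $\{\Phi\le b_2\}$. Choose a convex increasing $\sigma$ that is less than $\min\Phi_t-1$ near $(-\infty,b]$ and greater than $\max\Phi_t+1$ on $[b_1,\infty)$, for all $t$. By Steps 1 and 3, $\sigma(\Phi+k(r))$ is strictly psh if $\sigma''/\sigma'$ is large.

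Let $\Phi^*_t$ be the regularized maximum of $\Phi_t$ and $\sigma(\Phi+k(r))$. It is a strictly psh function on all of $V$. It equals $\Phi_t$ near $\{\Phi\le b\}\cup L$ and $\sigma(\Phi)$ near $\pa V$. Where both terms contribute, $b<\Phi+k<b_1$. At such a point either $\Phi<b_2$, so that $\Phi_t=\Phi$ nearby, or $k<b_1-b_2$, so that $k'=\Gamma$ if $\delta$ is small.

By Step 3, $\Phi^*_t$ has no critical points off $S_-\cup L$. The same holds for convex combinations of $\Phi$ and $\Phi^*_0$. By condition (3), a trajectory that converges to the critical set in $L$ lies in $L$. So all these functions have skeleton $S_-\cup L$. The required path is the segment from $\Phi$ to $\Phi^*_0$, followed by $\Phi^*_t$.
\end{proof}

\subsection{Admissible Liouville forms}
A \emph{Lyapunov function} for a vector field $X$ on $L$ is a function $u$ with $du=0$ at the zeros of $X$ and $Xu>0$ elsewhere.

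\begin{definition}
A Liouville form $\lambda$ near $S_-\cup L$ is \emph{admissible} if:
\begin{enumerate}
\item it equals $\lambda_\Phi$ near $S_-$ and restricts to zero on $L$;
\item $X_\lambda$ is tangent to $L$, and $X_\lambda|_L$ has a Lyapunov function;
\item at each zero in $L$, the eigenvalues of $X_\lambda$ on the normal bundle have positive real part.
\end{enumerate}
\end{definition}

Adapted functions give admissible forms. For an admissible form, over any compact part of $L$ there is a positive definite quadratic form $q$ on the normal bundle with
\begin{equation}\label{expand}
X_\lambda q\ge cq\quad\text{near }L.
\end{equation}
Indeed, choose $q$ with this property near the zeros, and multiply it by $e^{Cu}$ for a Lyapunov function $u$ and large $C$.

Flow $\{\Phi\le b\}$ backwards to a small neighborhood of $S_-$, add a thin tube $\{q\le\text{const}\}$, and round the corners. By \eqref{expand}, each nearby trajectory outside $S_-\cup L$ crosses the boundary of this set exactly once. The same boundary works for nearby admissible forms. So the trajectories outside $S_-\cup L$ form a closed contact manifold $\pa\lambda$, and these manifolds form a fiber bundle over any compact family of admissible forms.

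By Gray's theorem, a path $\lambda_s$ gives a contactomorphism $\pa\lambda_0\to\pa\lambda_1$, which we call its \emph{transport}. Up to contact isotopy, it depends only on the homotopy class of the path. If $\lambda$ is a Liouville domain structure on $V$ with skeleton $S_-\cup L$, then $\pa\lambda=\pa V$. An isomorphism $\iota$ of germs of Liouville forms along skeleta induces a contactomorphism $\iota_\infty$ of the spaces of trajectories.

\begin{lemma}\label{loop}
Let $\lambda_s$ be a loop of admissible forms such that $d\lambda_s$ is independent of $s$ at the points of $L$. Suppose that the loop $X_{\lambda_s}|_L$ is contractible among vector fields that have a Lyapunov function and are fixed near $S_-$. Then the transport of $\lambda_s$ is contact isotopic to the identity.
\end{lemma}
\begin{proof}
By Moser's argument we may assume that $\omega=d\lambda_s$ is constant near $L$. Let $X=X_\lambda|_L$. At a zero of $X$, the linearization of $X_\lambda$ on the normal bundle is block triangular. The blocks are $1-(DX)^*$ on $T^*L$ and $\frac12+D$ on $TL^\omega/TL$, where $D$ is infinitesimally symplectic.

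There is a primitive $\lambda^X$ of $\omega$, depending affinely on $X$, whose Liouville field restricts to $X$ and has $D=0$. To construct it, use the isotropic neighborhood model $T^*L\oplus E$ with a unitary connection. Take the form $p\,dx+\frac12\im\la z,\nabla z\ra-d\la p,X\ra$, and patch it to $\lambda_\Phi$ near $S_-$ by cutting off their exact difference.

The segment from $\lambda$ to $\lambda^X$ multiplies $D$ by numbers in $[0,1]$, so it consists of admissible forms. Thus our loop is freely homotopic to a loop $\lambda^{X_s}$. Multiplying $X_s$ by a positive function at most $1$, equal to $1$ near $S_-$, preserves admissibility. Choose this function so small that all eigenvalues at zeros have real part less than $1$ throughout the given contraction. That contraction then contracts the loop $\lambda^{X_s}$ through admissible forms.
\end{proof}

\begin{lemma}\label{formal}
Let $\lambda$ be admissible and $\Phi'$ adapted, with $\lambda=\lambda_{\Phi'}$ near $S_b$. Suppose that $\lambda_{\Phi'}-\lambda$ and its exterior derivative vanish at the points of $L$, and vanish to infinite order at the points of $L$ near the zeros of $X_\lambda$. Then there are a function $v=O(r^3)$ and a diffeomorphism germ $\iota=\mathrm{id}+O(r^2)$, both trivial near $S_b$, such that $\iota^*\lambda_{\Phi'+v}=\lambda$ near $S_-\cup L$.
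\end{lemma}
\begin{proof}
Write $X=X_\lambda$ and $\omega=d\lambda$. All error terms below vanish near $S_b$ and are flat along $L$ near the zeros. By the relative Poincar\'e lemma,
\begin{equation}\label{order}
\lambda_{\Phi'}-\lambda=dH+\eta,\qquad H=O(r^j),\quad\eta=O(r^j),
\end{equation}
with $j=2$. We show how to raise $j$ by one.

Away from the zeros, $JX$ is nowhere tangent to the totally real submanifold $L$. Integrate along $JX$ from a transverse hypersurface containing $L$, and cut off near the zeros. This gives $v=O(r^{j+1})$ with
\[ dv(JX)=H+\eta(X)+O(r^{j+1}). \]
Replacing $\Phi'$ by $\Phi'+v$ replaces $\eta$ by $\eta'=\eta-d^cv$, and $H+\eta'(X)=O(r^{j+1})$. Define $Z=O(r^j)$ by $\iota_Z\omega=-\eta'$. Then $\lambda(Z)=\eta'(X)$. Pulling back by the time-one flow of $Z$ adds $-\eta'+d(\eta'(X))$ to the form, up to terms $O(r^{2j-1})+d\,O(r^{2j-1})$. Since $2j-1\ge j+1$, we obtain \eqref{order} with $j+1$.

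The corrections vanish to increasing order. By Borel's lemma, we may therefore assume that the difference of the two forms, which we now call $\eta$, is flat along $L$. Put $\lambda_t=\lambda+t\eta$. Let $X_t$ be its Liouville field and $\phi_t^s$ the flow of $X_t$. Define
\[ H_t=-\int_0^\infty e^{s}\,\eta(X_t)\circ\phi_t^{-s}\,ds. \]
By \eqref{expand}, a backward trajectory approaches $L$ exponentially, until it enters a backward invariant neighborhood of $S_b$ where $\eta=0$. The derivatives of the flow grow at most exponentially, and $\eta$ is flat. So $H_t$ is smooth, flat along $L$, and zero near $S_b$. It satisfies $H_t-X_tH_t=\eta(X_t)$.

Define $Z_t$ by $\iota_{Z_t}d\lambda_t=-\eta-dH_t$. Then $\lambda_t(Z_t)=\eta(X_t)+X_tH_t=H_t$, so $\mathcal L_{Z_t}\lambda_t=-\eta$. The flow of $Z_t$ pulls $\lambda_1$ back to $\lambda$.
\end{proof}

\subsection{Matching along one stable manifold}

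\begin{proposition}\label{match}
Let $(J_0,\psi)$ be a second Stein domain structure on $V$. Let $\lambda_s$ be a path of admissible Liouville domain structures with skeleton $S_-\cup L$, from $\lambda_0=\lambda_\psi$ to $\lambda_1=\lambda_\Phi$. Let $u_s$ be a path of Lyapunov functions for $X_{\lambda_s}|_L$, from $\psi|_L$ to $\Phi|_L$.

Then there is a strictly psh function $\Phi^*$ on $(V,J)$ with skeleton $S_-\cup L$, equal to $\Phi$ on $\{\Phi\le b\}$ and to a convex increasing function of $\Phi$ near $\pa V$. There is also an isomorphism $\iota$ from the germ of $\lambda_\psi$ along the skeleton to that of $\lambda_{\Phi^*}$. It is the identity near $S_-$, and $\iota_\infty$ is contact isotopic to the transport of $\lambda_s$.
\end{proposition}
\begin{proof}
We retrace the path $\lambda_s$ by adapted functions. Write $X_s=X_{\lambda_s}$, with flow $\phi_s^t$.

\emph{Step 1: normalization.} Pull back the germ of $\lambda_s$, together with $u_s$, by $\phi_s^t\circ\phi_1^{-t}$ for a large $t$. This changes nothing near $S_-$ or at $s=1$, and at $s=0$ it replaces the germ of $(J_0,\psi)$ by an isomorphic one. Now all $\lambda_s$ agree near $S_b$. Add constants to the $u_s$ and interpolate with $\Phi$ just above level $b$. We may then assume that $u_s=\Phi$ near $S_b$, that $u_1=\Phi|_L$, and that $u_0-\psi$ is constant near the zeros of $X_0$.

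\emph{Step 2: the metrics.} Choose a metric $g_0$ on $L$ with $g_0(X_0,\cdot)=du_0$, which is the metric of $\Phi$ near $S_b$ and that of $\psi$ near the zeros. This is possible because the condition is convex, and can be met wherever $X_0u_0>0$. Join $g_0$ to the metric $g_1$ of $\Phi$ by metrics $g_s$, fixed near $S_b$, with $\Hess u_s<g_s$ at the critical points. This inequality holds at both ends by admissibility, and in between we take $g_s$ large.

Adapted functions $\Phi_s$ with data $(u_s,g_s)$ now exist. Their K\"ahler forms on $TV|_L$ depend only on $g_s$. We consider the path that runs through $\lambda_s$ from $s=0$ to $s=1$, and then through $\lambda_{\Phi_s}$ from $s=1$ back to $s=0$.

\emph{Step 3: the normal directions.} Along this path, choose symplectic isomorphisms from $(TV|_L,\omega_\psi)$ to $TV|_L$ with the current form. We take them to start at the identity, and to be the identity on $TL$ and near $S_b$. Near the zeros of $X_0$, the last one is an isometry on $TL$. The symplectic maps that fix $TL$ pointwise then retract onto the unitary ones, so we may assume that the last one is complex linear there.

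Extend these bundle maps to a path of diffeomorphism germs fixing $L$ and a neighborhood of $S_b$. Since $L$ is totally real, the last germ $\iota'$ can be taken holomorphic to infinite order, from $J_0$ to $J$, at the points of $L$ near the zeros. This is the usual $\bar\pa$-flat extension \cite{HW}. By convexity, we can now choose the $\Phi_s$ so that $\Phi_1=\Phi$ and $\Phi_0\circ\iota'-\psi$ is constant near the zeros.

\emph{Step 4: conclusion.} The forms $\iota'_*\lambda_\psi$ and $\lambda_{\Phi_0}$ have the same symplectic form and Liouville field along $L$. They agree to infinite order along $L$ near the zeros. Lemma \ref{formal} gives $v$ and a correction $\iota$ of $\iota'$ with $\iota^*\lambda_{\Phi_0+v}=\lambda_\psi$. Prolong the paths linearly to $\Phi_0+v$ and to $\iota$. This changes neither the data nor the bundle maps. Apply Lemma \ref{implant} to the path of adapted functions from $\Phi$ to $\Phi_0+v$, and let $\Phi^*$ be the resulting endpoint.

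The transport from $\lambda_\Phi$ to $\lambda_{\Phi^*}$ is the identity of $\pa V$, because the complex tangencies of $\pa V$ do not move. Pull back the whole path by the diffeomorphism germs. We obtain a loop at $\lambda_\psi$, whose transport is $\iota_\infty^{-1}$ composed with the transport of $\lambda_s$. Its symplectic form along $L$ is constant. Its vector fields on $L$ are $X_s$ on the way out and $\nabla^{g_s}u_s$ on the way back. Both have the Lyapunov function $u_s$, so linear interpolation contracts this loop of fields. Lemma \ref{loop} finishes the proof.
\end{proof}

\subsection{Induction on the critical levels}
We now prove Theorem \ref{transfer}. Let $a$ be a regular value of $\psi$. Say that $(\psi,a)$ is \emph{realized} if there are a Stein domain structure $(V_1,J_1,\Phi)$, a regular value $b$, and an isomorphism $\iota$ between the germs of $\lambda_\psi$ and $\lambda_\Phi$ along the skeleta of $\{\psi\le a\}$ and $\{\Phi\le b\}$, with the following property:
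\begin{quote}
$\iota_\infty$ extends to a diffeomorphism $\{\psi\ge a\}\to\{\Phi\ge b\}$, under which these cobordisms are Weinstein homotopic with the contact structure on the negative boundary fixed.
\end{quote}
For $a<\min\psi$, this is the hypothesis of the theorem.

We use such a homotopy in two ways. After an isotopy in a collar, its forms are rescalings of one another near the negative boundary. By further rescaling, we can make it constant there, at the cost of replacing $\lambda_\psi$ by a rescaling. Then (CE1) applies. Alternatively, we can extend $\iota$ along trajectories to identify $\{\psi\le a\}$ with $\{\Phi\le b\}$. The homotopy then extends over $\{\psi\le a\}$ by rescalings of $\lambda_\psi$ that equal $\lambda_\psi$ near the skeleton.

\medskip\noindent\emph{Step A: passing a nondegenerate critical point.} Suppose that $(\psi,a)$ is realized, and that $\{a\le\psi\le a'\}$ contains a single critical point $p$, which is nondegenerate. By (CE1) we may change $\Phi$ above level $b$, and change the identification, so that throughout the homotopy $\{a\le\psi\le a'\}$ is a Weinstein cobordism with the single critical point $p$.

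The stable manifolds of $p$ meet $\{\psi=a\}$ in an isotopy of isotropic spheres. Apply (CE2) in a collar to prolong the homotopy by strictly psh functions for $J_1$, along which the sphere retraces its path. Rename the final function $\Phi$. The motion of the sphere, out and back, is induced by a loop of contactomorphisms. Extend this loop over the collar and pull back the homotopy by it. The sphere is now constant.

Extend the homotopy over $\{\psi\le a\}$. After an isotopy supported in $\{a\le\psi<a'\}$, all its forms have the same stable manifold $L$ at $p$. They are admissible on $V=\{\psi\le a'\}$, because $p$ is a hyperbolic zero. The functions of the homotopy, interpolated along the trajectories below level $a$, give Lyapunov functions $u_s$ on $L$.

Proposition \ref{match} yields $\Phi^*$ and $\iota$. Extend $\Phi^*$ to $V_1$ as a convex increasing function of $\Phi$. By Gray's theorem, an isotopy makes the contact structure on $\{\psi=a'\}$ constant along the homotopy. The identification of the negative boundaries of the upper cobordisms then becomes the transport. By a contact isotopy it becomes $\iota_\infty$. So $(\psi,a')$ is realized. We have changed neither $\Phi$ on $\{\Phi\le b\}$ nor $\iota$ near the skeleton of $\{\psi\le a\}$.

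\medskip\noindent\emph{Step B: passing a Morse--Bott level.} Suppose that $(\psi,a)$ is realized, and that $[a,a']$ contains one critical value, with critical set $C$. Let $S_-$ be the skeleton of $\{\psi\le a\}$, and let $L$ be the stable manifold of $C$. Vectors tangent to $L$ stay bounded under the forward flow, while $\lambda_\psi$ is multiplied by $e^t$. So $\lambda_\psi$ restricts to zero on $L$. Along $C$, the Hessian is positive definite normal to $L$.

Choose a Morse function $m$ on $C$ with distinct critical values. Extend it to $L$, constantly along the normal fibers near $C$ and with support near $C$. Extend it to $V_0$, with support in $\{a<\psi<a'\}$, so that its normal derivative and its Levi form vanish along $L$. For small $t\ge0$, the gradient of $\psi_t=\psi+tm$ is tangent to $L$, and the skeleton of $\{\psi_t\le a'\}$ is still $S_-\cup L$.

Fix a small $t_0>0$. Between $a$ and $a'$, the function $\psi_{t_0}$ is Morse with distinct critical values. Since $(\psi_{t_0},a)$ is realized, repeated use of Step A shows that $(\psi_{t_0},a')$ is realized, say by $\Phi$. The set $S_-$ still corresponds to the skeleton of $\{\Phi\le b\}$.

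On $V=\{\psi\le a'\}$, consider the path $\lambda_{\psi_t}$ for $0\le t\le t_0$, followed by the rescalings that lead to $\lambda_\Phi$. It consists of admissible forms with skeleton $S_-\cup L$, and its transport is the identity. Lyapunov functions are given by $\psi_t|_L$, followed by the segment from $\psi_{t_0}|_L$ to $\Phi|_L$. As at the end of Step A, Proposition \ref{match} shows that $(\psi,a')$ is realized.

\medskip
By induction, $(\psi,a)$ is realized for some $a$ above all the critical values. A last application of (CE1) removes the critical points of $\Phi$ above $b$. Then $\iota$ is the required isomorphism. \qed

\section{Arbitrary Coefficients: Proof of the Main Theorem}\label{s:end}

Fix $\eps$ and $\beta$ as in Section \ref{s:main}, and regard $\rho=\sum|w_m|^2$ as a function on $Y$. The nondegenerate polynomials with Newton polytope $Q$ form a Zariski open set $\mathcal U\subset\C^{Q\cap N}$ \cite[Chapter 10]{GKZ}. It is path connected, and it contains $W-1$ by Lemma \ref{dominant}(3). The next lemma is a standard use of curve selection \cite{Mil}.

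\begin{lemma}\label{tame}
The critical points of $\rho|_{\hcal_f}$ are bounded, locally uniformly in $f\in\mathcal U$.
\end{lemma}
\begin{proof}
Otherwise there are an analytic arc $f_s=\sum c_\alpha(s)z^\alpha$ with $f_0\in\mathcal U$, and critical points $z(s)$ in a single orbit $O_F$ that tend to infinity as $s\to0^+$, with
\[ z(s)^m=a^ms^{-\la m,v\ra}(1+O(s)),\qquad m\in F\cap N. \]
Here $a\in M_{\C^*}$, $v\in M$, and $\max_{m\in B\cap F}\la m,v\ra>0$. At a critical point, $\sum|w_m|^2m$ is a complex multiple of $\sum c_\alpha z^\alpha\alpha$. The leading coefficient of the first vector pairs positively with $v$.

Let $\Gamma$ be the face of $Q\cap F$ on which $v$ is largest. From $f_s(z(s))=0$ we get $f_{0,\Gamma}(a)=0$. By nondegeneracy, $\sum_{\alpha\in\Gamma}c_\alpha(0)a^\alpha\alpha$ is nonzero, so it is the leading coefficient of the second vector. Its pairing with $v$ is a multiple of $f_{0,\Gamma}(a)=0$, a contradiction.
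\end{proof}

\begin{proof}[Proof of the Main Theorem]
Join $W-1$ to $f$ by a path $f_t$ in $\mathcal U$, and let $c$ be large. By Proposition \ref{far} and Lemma \ref{tame}, the sets
\[ \hcal_\beta\cap\{(1-t)\psi+t\rho\le c\}\qquad\text{and}\qquad\hcal_{f_t}\cap\{\rho\le c\} \]
form smooth families of Stein domains, and contain all critical points of the respective functions in their interiors. So $V_0=\hcal_\beta\cap\{\psi\le c\}$ and $V_1=\hcal_f\cap\{\rho\le c\}$ are Weinstein homotopic.

By Theorem \ref{model}, $\psi$ is Morse--Bott on $V_0$. Theorem \ref{transfer} gives a strictly psh function $\Phi$ on $V_1$ whose gradient flow near the skeleton is smoothly conjugate to that of $\psi$. In particular $\Phi$ is Morse--Bott, with the same critical manifolds, indices and stable manifolds.

In a thin collar of $\pa V_1$, both $\Phi$ and $\rho$ increase along $\nabla\rho$. Take $c'$ slightly less than $c$, and $C$ large. The regularized maximum of $\Phi$ and $C(\rho-c')$ extends to an exhausting strictly psh function on $\hcal_f$. It equals $\Phi$ near the skeleton and has no further critical points. By Theorems \ref{compare} and \ref{model}, its skeleton and stable manifolds are as stated.
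\end{proof}

\end{document}
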